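\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newcommand{\co}{\mathcal{O}}

\title[Attractors of contracting Lorenz maps]{A Short Proof of the Classification of Topological Attractors of Contracting Lorenz Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brand\~ao showed that a non-flat contracting Lorenz map with negative Schwarzian derivative and no periodic attractor has just one topological attractor, a transitive set which is the $\omega$-limit set of the generic point, and he listed its possible types. We give a short self-contained proof, valid for $C^2$ maps with no condition on the Schwarzian derivative. It uses neither the theorem of de Melo and van Strien on wandering intervals, nor Koebe's lemma, nor the theory of metric attractors.
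\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The geometric models \cite{ABS,GW} for the equations of Lorenz \cite{Lor} reduce a three-dimensional flow to an interval map with two increasing branches and one discontinuity $c$. If the weak contraction at the singularity of the flow dominates the expansion, as in \cite{ACT,Rov}, the derivative of this map vanishes at $c$. The map is then called a contracting Lorenz map.

\subsection{One dimensional Lorenz maps}

With two critical values, such a map might be expected to carry two non-periodic attractors. Brand\~ao \cite{Br14,Br18} proved that, in the absence of periodic attractors, there is only one, as Guckenheimer \cite{G79} had found for $S$-unimodal maps. Here, however, wandering intervals can exist. Brand\~ao controls them through the theorem that smooth non-flat maps have none \cite[Chapter IV]{MvS}, together with St.~Pierre's theorem on metric attractors in \cite{Br14}, or Koebe's lemma in \cite{Br18}. His classification comes from a study of nice intervals, periodic points, renormalizations and $\alpha$-limit sets.

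We replace these tools by two observations.

The first concerns the hyperbolic length of an interval $W$ inside a larger interval. It is a sum $\lambda+\rho$ of a left and a right term. Up to an error $O(|W|)$, the convex branch of the map increases $\lambda$, the concave branch increases $\rho$, and both increase the sum. Along a wandering interval the errors are summable, and this gives everything we need about such intervals.

The second concerns the forward orbit of $(c-\varepsilon,c+\varepsilon)$. As $\varepsilon\to0$, either its component around $c$ shrinks to a point, or the orbit stops changing. The first alternative gives the Cherry attractors and the solenoids together, and the second gives the chaotic attractors.

\section{Main Results}

\begin{Definition}
A \emph{non-flat contracting Lorenz map} is a map $f:[0,1]\setminus\{c\}\to[0,1]$, $0<c<1$, which fixes $0$ and $1$ and is given on the two sides of $c$ by
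$$f(x)=f(c_\pm)\pm|\phi_\pm(x)|^{\alpha_\pm}.$$
Here $\alpha_\pm>1$, and $\phi_-$, $\phi_+$ are increasing $C^2$ diffeomorphisms of $[0,c]$, $[c,1]$ onto their images, with $\phi_\pm(c)=0$.
\end{Definition}

We write $\co^+(E)=\bigcup_{n\ge0}f^n(E)$ and $\co^-(E)=\bigcup_{n\ge0}f^{-n}(E)$, each iterate being taken where it is defined. The \emph{critical orbits} are the two sequences of one-sided limits $f^n(c_\pm)$, $n\ge0$. The closure of their union is denoted by $P$. As usual, $\omega(x)$ is the set of limit points of the orbit of $x$, and $\alpha(x)$ is the set of limits of sequences $x_j\in f^{-n_j}(x)$ with $n_j\to\infty$. In these two notions and in the equality $f(\Lambda)=\Lambda$, and only there, $c$ is given the two images $f(c_\pm)$, as in \cite{Br18}.

The \emph{basin} of a compact set $A$ is $\beta(A)=\{x\,;\,\omega(x)\subset A\}$. The set $A$ is a \emph{topological attractor} \cite{Mi} if $\beta(A)$ is residual in some open set, and so is $\beta(A)\setminus\beta(A')$ for every closed forward invariant $A'\subsetneq A$. A \emph{periodic attractor} is a finite set which equals $\omega(x)$ for all $x$ in some open interval. A \emph{homterval} is an open interval disjoint from $\co^-(c)$. It is \emph{wandering} if its iterates are pairwise disjoint and it meets the basin of no periodic attractor.

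\begin{Definition}
An interval $J=(a,b)\ni c$ is \emph{trapping} if all points of $(a,c)$ first return to $J$ at the same time $\ell_-$, and all points of $(c,b)$ at the same time $\ell_+$. We denote the first return map by $F$, and extend it continuously to $a$ and $b$. If $F(a)=a$ and $F(b)=b$, then $J$ is a \emph{renormalization interval}; we allow $J=(0,1)$.
\end{Definition}

\begin{Definition}
A compact set $\Lambda$ is \emph{transitive} if $\Lambda=\omega(x)$ for some $x\in\Lambda\setminus\co^-(c)$, and \emph{minimal} if moreover $\Lambda=\omega(x)$ for all $x\in\Lambda$. A transitive set $\Lambda$ is
\begin{itemize}
\item a \emph{Cherry attractor} if it is minimal, it lies in the interior of its basin, and all points of the basin have the same irrational rotation number (the frequency of the right branch under the first return map to a fixed renormalization interval);
\item a \emph{solenoid} if $\Lambda\subset\bigcap_n\overline{\co^+(J_n)}$ for an infinite chain $J_1\supsetneq J_2\supsetneq\cdots$ of renormalization intervals;
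\item \emph{chaotic} if its periodic points are dense in it, $f|_\Lambda$ has positive topological entropy, and $\liminf\frac1n\log Df^n(x)>\chi$ on a dense subset of $\Lambda$, for some $\chi>0$;
\item \emph{wild} if it is properly contained in another transitive set.
\end{itemize}
\end{Definition}

\emph{Except in the Appendix, $f$ is a non-flat contracting Lorenz map with no periodic attractor, and no $f^n$, $n\ge1$, is the identity on an interval.} The last condition holds if $f$ has negative Schwarzian derivative, or if it has no weak repellers (non-hyperbolic periodic points which do not attract). So the following statements contain Theorems A and B of \cite{Br14}, and its Theorem C for maps without periodic attractors.

\begin{maintheorem}\label{A}
There is a compact transitive set $\Lambda=f(\Lambda)$ whose basin is residual in $[0,1]$. It is of exactly one of the following types.
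\begin{enumerate}
\item A Cherry attractor, with $\omega(x)=\Lambda$ on an open and dense set.
\item A solenoid, with $\omega(x)=\Lambda$ on a residual set.
\item A chaotic set, which is either
\begin{enumerate}
\item a finite union of intervals, with $\omega(x)=\Lambda$ on a residual set, or
\item a Cantor set, in which case $f$ has wandering intervals.
\end{enumerate}
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}\label{B}
The map $f$ has exactly one topological attractor $A$. It has no wandering interval if and only if $\alpha(x)=[0,1]$ for every $x\in A$.
\end{maintheorem}

\begin{maintheorem}\label{C}
The attractor $A$ is transitive, and $\omega(x)=A$ on a residual subset of $[0,1]$. In cases (1), (2) and (3a), $A=\Lambda$. In case (3b), $A=P$ is a Cantor set, which either equals the chaotic set $\Lambda$ or is wild.
\end{maintheorem}

Theorem C of \cite{Br14} also has a clause on maps with periodic attractors, quoted there from \cite{StP}. It needs a proviso about the fixed points $0$ and $1$, and we prove it in the Appendix. The spectral decomposition and the comparison with metric attractors in \cite{Br14} are separate results, which we do not treat.

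\subsubsection*{Related works on contracting Lorenz maps}

The version \cite{Br18} of Brand\~ao's work already admits weak repellers and unequal exponents. In case (3b) it identifies $A$ with $P$ when the Schwarzian derivative is negative. The first assertion of our Proposition~\ref{wander} is Lemma 3.36 of St.~Pierre \cite{StP}; see also \cite{KS}. The inclusion $\omega(W)\subset P$ was proved for piecewise $C^2$ maps by Brand\~ao, Palis and Pinheiro \cite[Proposition 6]{BPP19}. For negative Schwarzian derivative, the transitivity in Proposition~\ref{transitive} is part of \cite[Theorem B]{BPP14}. Pinheiro \cite{Pi} obtains the generic $\omega$-limit sets outside the homtervals by a Baire category argument, for any number of discontinuities, and relies on \cite{BPP19} for wandering intervals. None of these results is used below.

Several of our devices are borrowed. Summing distortion along disjoint intervals goes back to Denjoy and Schwartz, and an error term involving the lengths of the inner intervals appears in \cite[Proposition 2]{vSV}. The intervals $D_n$ and their cuts are those of Hofbauer \cite{Ho}. Truncating an overlapping map, as in Lemma~\ref{overlap}, is classical in rotation theory \cite{CGT}. The denseness of wandering intervals, and the idea of deriving transitivity from dense preimages in a trapping region, come from \cite{Br14}.

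\section{Some Useful Results on Homtervals and Distortion}

\begin{Lemma}\label{basic}
\begin{enumerate}
\item If $f^n$, $n\ge1$, is defined on an open interval $I$, then $f^n(I)\not\subset I$.
\item $f^n(c_\pm)\ne c$ for all $n\ge1$.
\item Every homterval is wandering. In particular, no orbit enters it twice.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Suppose $f^n(I)\subset I$, and take $x\in I$ with $f^n(x)\ne x$. Under $f^n$, all points between $x$ and $f^n(x)$ converge monotonically to the same limit. This gives a periodic attractor.

(2) Otherwise, as $Df^n\to0$ at $c$, $f^n$ maps a one-sided neighborhood of $c$ into itself.

(3) If $W$ is a homterval and $f^j(W)$ meets $f^{j+n}(W)$, then the interval $\bigcup_{k\ge0}f^{j+kn}(W)$ contradicts (1).
\end{proof}

For $W=(a,b)$ and $T=(l,r)$ with $l<a<b<r$, set
$$\lambda(W,T)=\log\frac{b-l}{a-l},\qquad\rho(W,T)=\log\frac{r-a}{r-b}.$$
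Both are positive, and both increase when $T$ shrinks. When $c\notin T$, let $\Delta\lambda$ and $\Delta\rho$ be their increments as $(W,T)$ is replaced by $(f(W),f(T))$. The next lemma holds for every non-flat contracting Lorenz map.

\begin{Lemma}\label{dist}
Given $\delta>0$, there is $K>0$ such that
\begin{enumerate}
\item $\Delta\lambda+\Delta\rho\ge-K|W|$;
\item if $W$ misses $(c,c+\delta)$, then $\Delta\rho\ge-K|W|$;
\item if $W$ misses $(c-\delta,c)$, then $\Delta\lambda\ge-K|W|$, $\Delta\rho\le K|W|$, and $f''/f'\ge-K$ on $W$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $Q(x,p)=\partial_x\log\frac{f(x)-f(p)}{x-p}$, so that
$$\Delta\lambda=\int_WQ(x,l)\,dx,\qquad\Delta\rho=-\int_WQ(x,r)\,dx.$$
Let $\phi$ and $\alpha$ belong to the branch containing $T$. The quotient $\frac{\phi(x)-\phi(p)}{x-p}$ is a positive $C^1$ function on a compact square. Hence the chain rule gives
$$Q(x,p)=\nu\Big(\frac{\phi(p)}{\phi(x)}\Big)\frac{\phi'(x)}{\phi(x)}+O(1),\qquad\nu(u)=\frac{\alpha}{1-u^\alpha}-\frac1{1-u}.$$
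Convexity of $u^\alpha$ gives $\nu\ge0$. Moreover, $2\nu(e^{-2w})-(\alpha-1)=\alpha\coth\alpha w-\coth w$ is odd, and it has the sign of $w$ because $w\coth w$ increases with $|w|$. Thus $0\le\nu\le\alpha-1$, and $\nu(u)\ge\nu(u')$ whenever $0\le u<1<u'$.

The function $\phi'/\phi$ has the sign of $x-c$ and is bounded away from $c$. It follows that $Q(x,l)-Q(x,r)\ge-K$, that $Q\le K$ for $x\notin(c,c+\delta)$, and that $Q\ge-K$ for $x\notin(c-\delta,c)$. Finally, $f''/f'=(\alpha-1)\phi'/\phi+O(1)$.
\end{proof}

\section{The Dynamics of Wandering Intervals}

Suppose that $f$ has a homterval, and replace it by the maximal homterval $W$ containing one of its iterates. The intervals $W_n=f^n(W)=(a_n,b_n)$ satisfy $\sum|W_n|\le1$, so the replacement changes neither the $\omega$-limit set nor the sides from which $c$ is approached. At most two maximal homtervals end at $c$, and an orbit enters each of them at most once. Starting from a late iterate, we may therefore assume that no $W_n$ ends at $c$. Then the endpoints of $W$ are not in $\co^-(c)$. Nor are they $0$ or $1$, since $W\cap W_1=\emptyset$.

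Let $Z_n\supset W$ be the largest open subinterval of $(0,1)$ on which $f^n$ is defined, and let $D_n=f^n(Z_n)=(l_n,r_n)$. The endpoints of $Z_n$ lie in $\co^-(c)\cup\{0,1\}$. By maximality they converge to those of $W$, and they never reach them. Consequently:
\begin{itemize}
\item for large $n$, $l_n$ is on the orbit of $f(c_+)$ and $r_n$ is on the orbit of $f(c_-)$;
\item there are infinitely many times $n$ with $b_n<c<r_n$. We call them \emph{cuts}; they are the times at which the right endpoint of $Z_n$ moves.
\end{itemize}
Put $\lambda_n=\lambda(W_n,D_n)$ and $\rho_n=\rho(W_n,D_n)$. Since $D_{n+1}$ is the image of a component of $D_n\setminus\{c\}$, the lower bounds of Lemma~\ref{dist} apply to the increments of $\lambda_n$ and $\rho_n$. Applying Lemma~\ref{dist}(1) instead to the pairs $W_k\subset f^k(Z_n)$, $k<n$, we get
\begin{equation}\label{infinity}
\lambda_n+\rho_n\ge\lambda(W,Z_n)+\rho(W,Z_n)-K\longrightarrow\infty.
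\end{equation}

\begin{Proposition}\label{wander}
The iterates of a homterval accumulate on $c$ from both sides, and $\omega(x)=P$ for each of its points $x$.
\end{Proposition}

\begin{proof}
By symmetry it is enough to treat the right side. Suppose that $W_n$ misses $(c,c+\delta)$ for all $n\ge N$. By Lemma~\ref{dist}(2), $\rho_n\ge\rho(W_N,f^N(Z_n))-K\to\infty$, so $r_n-a_n\to0$. Along the cuts, $a_n<c<r_n$ and both tend to $c$. Hence there are consecutive cuts $n>m\ge N$ with $a_m<a_n$ and $r_n<c+\delta$.

As there is no cut in between, $H=f^{n-m}$ is defined on $(a_m,c)$ and maps it onto $(a_n,r_n)\subset(a_m,c+\delta)$. The $H$-orbit of a point $x\in W_m$ never enters $[c,c+\delta)$, so it stays in $(a_m,c)$. It increases to some $y\le c$. Then $H$ maps $(x,y)$ into itself, contrary to Lemma~\ref{basic}.

Accumulation from both sides gives $\omega(x)\supset P$. By \eqref{infinity}, the distance from $W_n$ to $\{l_n,r_n\}\subset P$ tends to zero, which gives the other inclusion.
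\end{proof}

\begin{Corollary}\label{cor}
\begin{enumerate}
\item No homterval ends at $c$.
\item If $V\ni c$ is open, then $\co^-(V)$ is open and dense.
\item If there are homtervals, their union is dense.
\end{enumerate}
\end{Corollary}

\begin{proof}
A homterval ending at $c$ would meet its own iterates. An open interval is either a homterval, and then has an iterate in $V$, or is mapped homeomorphically by an iterate onto a neighborhood of $c$. This gives (2). It also gives (3), since such a neighborhood contains an iterate of any given homterval, which we can pull back.
\end{proof}

The next proposition is needed only for case (3b) of Theorem~\ref{C}.

\begin{Proposition}\label{transitive}
If $f$ has a homterval, then $P$ is a transitive Cantor set.
\end{Proposition}

\begin{proof}
It suffices to find a critical value $v$ whose orbit accumulates on $c$ from both sides. Indeed, then $P=\omega(v)$. This set is perfect because it contains the infinite orbit of $v$, and it is nowhere dense because it meets no homterval.

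If the orbit of $c_+$ accumulates on $c$ from the left and that of $c_-$ from the right, then the first follows the second for arbitrarily long times, and $v=f(c_+)$ will do. So, by symmetry, we may assume that the orbit of $c_+$ misses an interval $(c-2\delta,c)$. We show that $v=f(c_-)$ works.

\smallskip
\emph{The right side.} There are infinitely many $n$ for which $W_n$ meets $(c-\delta,c)$. For the large ones $l_n\le c-2\delta$, so $\lambda_n\le1$. From any time up to the next such time, $\lambda_n$ loses at most $K$, by Lemma~\ref{dist}(3). Thus $\lambda_n$ is bounded. By \eqref{infinity}, $\rho_n\to\infty$, so $r_n-a_n\to0$. Along the cuts, the points $r_n\in\co^+(v)$ converge to $c$ from the right.

\smallskip
\emph{The left side.} Suppose that $(0,1)\setminus P$ has a component $G=(p,c)$. Let $n_1<n_2<\cdots$ be the large times at which $W_n$ meets $G$. The endpoints of $D_{n_i}$ lie in $P\setminus\{c\}$, so $D_{n_i}\supset G$ and $n_i$ is a cut. Hence $a_{n_i}\to c$, and we may assume that $W_{n_i}\subset G$. Write $\alpha=\alpha_-$ and
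$$x_i=-\log(c-a_{n_i}),\qquad\gamma_i=\log\frac{c-a_{n_i}}{c-b_{n_i}}\ge\rho_{n_i}.$$
Both tend to infinity. Below, $C$ denotes constants independent of $i$.

Since $r_{n_i+1}=v$ and $v-f(x)$ is comparable to $(c-x)^\alpha$, we have $\rho_{n_i+1}\ge\alpha\gamma_i-C$. Lemma~\ref{dist}(1) and the boundedness of $\lambda_n$ then give $\gamma_{i+1}\ge\alpha\gamma_i-C$. As $\gamma_i\to\infty$,
\begin{equation}\label{lower}
\liminf\gamma_i/\alpha^i>0.
\end{equation}

For $n_i\le k\le n_{i+1}$, let $G^i_k\supset W_k$ be the interval which $f^{n_{i+1}-k}$ maps homeomorphically onto $G$. It misses $P$, because $f(P\setminus\{c\})\subset P$, so it is either inside $G$ or disjoint from $G$. Therefore every point of $G^i_{n_i}\subset G$ first returns to $G$ at time $n_{i+1}-n_i$. Also, the intervals $G^i_k$ with $k>n_i$ are pairwise disjoint, since they first enter $G$ at different times. By Lemma~\ref{dist}(3), the iterate $H:G^i_{n_i+1}\to G$ satisfies $H'(y)\ge e^{-K}H'(x)$ for $x<y$. Comparing $W_{n_i+1}$ with the part of $G^i_{n_i+1}$ to its left, we obtain
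$$\frac{|W_{n_{i+1}}|}{a_{n_{i+1}}-p}\ge e^{-K}\frac{|W_{n_i+1}|}{|G^i_{n_i+1}|}.$$
Write the left endpoint of $G^i_{n_i}$ as $c-e^{-z_i}$, with $z_i\ge0$. Then $|G^i_{n_i+1}|\le Ce^{-\alpha z_i}$, while $|W_{n_i+1}|\ge e^{-\alpha x_i}/C$ and $|W_{n_{i+1}}|\le e^{-x_{i+1}}$. Thus
$$x_{i+1}\le\alpha(x_i-z_i)+C.$$
Dividing by $\alpha^{i+1}$, we see that $x_i/\alpha^i$ has a finite limit $\xi$ and that $z_i/\alpha^i\to0$. Infinitely often $W_{n_{i+1}}$ lies to the right of $W_{n_i}$, and then $x_{i+1}\ge\gamma_i$. So $\xi>0$, by \eqref{lower}.

It follows that $z_i<x_{i-1}<x_i$ for all large $i$, which implies $W_{n_{i-1}}\subset G^i_{n_i}$. So the return time $n_{i+1}-n_i$ is eventually a constant $q$. But then $f^q(c_-)=\lim a_{n_{i+1}}=c$, contrary to Lemma~\ref{basic}(2).
\end{proof}

\section{First Return Maps to Trapping Intervals}

If $J=(a,b)$ is trapping, then $\co^+(J)$ is a finite union of open intervals, namely $J$, the $f^j((a,c))$ with $0<j<\ell_-$, and the $f^j((c,b))$ with $0<j<\ell_+$. We call them the \emph{pieces} of $J$. We say that $J$ is \emph{tight} if $a=F(c_+)$ and $b=F(c_-)$. In that case the endpoints of all pieces lie on the critical orbits.

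\begin{Lemma}\label{trap}
If $V\subset(0,1)$ is open and $c\in\co^+(V)$, then the component of $\co^+(V)$ containing $c$ is trapping. Moreover, the following hold for every trapping interval $J=(a,b)$.
\begin{enumerate}
\item The $F$-orbit of any point of $J\setminus\co^-(c)$ visits both $(a,c)$ and $(c,b)$.
\item The \emph{core} $(F(c_+),F(c_-))\subset J$ is a tight trapping interval, with return map $F$.
\item The component $\widehat J$ of $\co^-(J)$ containing $c$ is a renormalization interval.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Corollary~\ref{cor}(1), each half of the component has a first iterate which meets the component. That iterate is an interval inside $\co^+(V)$, so it lies in the component.

If $F(x)\le x$ for some $x\in(a,c)$, or if $F(c_-)\le c$, then $F$ maps $(a,x)$ or $(a,c)$ into itself. So $F(x)>x$ on $(a,c)$ and $F(c_-)>c$, and the opposite inequalities hold on the right. This proves (1) and (2).

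The open set $V=\co^-(J)$ satisfies $\co^+(V)=V$, so $\widehat J=(\hat a,\hat b)$ is trapping. Its return map sends $\hat a$ into $[\hat a,\hat b)$, and the orbit of $\hat a$ stays outside $V$. So the return map fixes $\hat a$, and likewise $\hat b$.
\end{proof}

\begin{Lemma}\label{overlap}
If $J=(a,b)$ is tight and $F(a)<F(b)$, then $J$ contains a periodic point.
\end{Lemma}

\begin{proof}
Choose $a<a'<c<b'<b$ with $F(a')=F(b')$. Every point of $J$ has an $F$-preimage in $[a',b']$, so there is an infinite backward $F$-orbit in $[a',b']$. It stays away from $c$, since points near $c$ are mapped near $a$ or $b$. Its limit points form a compact set $X\subset J\setminus\{c\}$ with $F(X)\subset X$.

By Lemma~\ref{trap}(1), we can define $u=\max(X\cap(a,c))$. Let $m$ be the first time with $c\in F^m((u,c))$. Then $F^m(u)<c$, hence $F^m(u)\le u$, whereas $F^m(c_-)>c$. So $F^m$ has a fixed point in $[u,c)$.
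\end{proof}

\section{Renormalization and Cherry Maps}\label{small}

In this section we assume that \emph{there are arbitrarily short trapping intervals}.

\begin{Proposition}\label{minimal}
The set $P$ is minimal, and $\omega(x)=P$ for every $x$ whose orbit enters all neighborhoods of $c$. These points form a residual set.
\end{Proposition}

\begin{proof}
First let $x\notin\co^-(c)$ be such a point. By Lemma~\ref{trap}(1) its orbit accumulates on $c$ from both sides, so $\omega(x)\supset P$. If $\omega(x)\ne P$, the orbit visits some component $G$ of $(0,1)\setminus P$ infinitely often. Then $G$ is not a homterval, so there is a first $n$ with $c\in f^n(G)$. Take a tight trapping interval $J$ shorter than each of $G,\dots,f^n(G)$. The orbit of $x$ eventually stays in the pieces of $J$, whose endpoints are in $P$. So $G$ lies in a piece. But a piece is mapped into $J$ no later than it meets $c$. Hence $f^m(G)\subset J$ for some $m\le n$, a contradiction.

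For every trapping $J$, the set $P$ is covered by the closures of the pieces, so the orbit of each point of $P$ meets $\overline J$. It therefore enters all neighborhoods of $c$. In particular $\omega(f(c_\pm))=P$, which settles the case $x\in\co^-(c)$ and proves minimality. The last assertion follows from Corollary~\ref{cor}(2).
\end{proof}

\begin{Proposition}\label{cherry}
If every trapping interval contains a periodic point, then $P$ is a solenoid. Otherwise $P$ is a Cherry attractor, and $\omega(x)=P$ on an open and dense set.
\end{Proposition}

\begin{proof}
In the first case, any trapping interval contains points $p<c<q$ of one periodic orbit. If $J$ is a trapping interval which misses this orbit, then $\widehat J\subset(p,q)$. Repeating this, we get an infinite chain of renormalization intervals $J_n$, and $P\subset\overline{\co^+(J_n)}$.

Now let $J$ be a trapping interval without periodic points. Then $\widehat J$ has none either. For any trapping interval $I$ the endpoints of $\widehat I$ are periodic, so $\widehat J\subset\widehat I$. Hence every orbit starting in $\co^-(J)$ enters every trapping interval. By Proposition~\ref{minimal}, $\omega(x)=P$ on the open dense set $\co^-(J)$, which contains $P$ and is its basin.

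It remains to find the rotation number. Let $(a,b)$ be the core of $\widehat J$; every orbit in the basin enters it. By Lemma~\ref{overlap}, $F(b)\le F(a)$, so $F$ is injective on the core. Identify $a$ with $b$. Then $F^{-1}$ extends to a continuous monotone circle map $g$ of degree one, which sends $[F(b),F(a)]$ to $a$, and $a$ to $c$.

The map $g$ has no periodic orbit. One which avoids $a$ would be a periodic orbit of $F$. One which contains $a$ also contains $c$, so $F$ would map each of its finitely many complementary arcs continuously into another, contrary to Lemma~\ref{basic}(1).

We finish with the usual proof of Poincar\'e's theorem. A $g$-invariant probability $\mu$ has no atoms, so an arc and its image have the same measure. Thus $h(x)=\mu([a,x])$ satisfies $h\circ g=h-\theta \pmod 1$, with $\theta=\mu([c,b])$. If $\theta$ were rational, an iterate of $g$ would map a fiber of $h$ into itself, and would have a fixed point there. So $h\circ F=h+\theta$ is a semi-conjugacy to an irrational rotation, and every infinite $F$-orbit visits $(c,b)$ with frequency $\theta$.
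\end{proof}

\section{Topological Attractors}

\subsection{The structure of the chaotic sets}\label{large}

In this subsection we assume that \emph{the lengths of the trapping intervals are bounded below}.

Let $U_\varepsilon=\co^+((c-\varepsilon,c+\varepsilon))$. The components of these sets around $c$ are nested and trapping, so they share an open interval ending at $c$. This interval is not a homterval, so its forward orbit contains some $(c-\eta,c+\eta)$. Hence every $U_\varepsilon$ contains $U:=U_\eta$. In other words,
\begin{equation}\label{cover}
\co^+(V)\supset U\quad\text{for every open set $V$ which meets $\co^-(c)$.}
\end{equation}
The set $U$ is a finite union of intervals, the pieces of its component around $c$. Define
$$\Lambda=\overline{U\cap\co^-(c)}.$$
By Corollary~\ref{cor}(1), $\co^-(c)$ accumulates on each of its points from both sides. So $\Lambda$ is perfect, and it accumulates on $c$ from both sides. Since $f(\Lambda\setminus\{c\})\subset\Lambda$, it contains $P$.

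If an open interval $I$ meets $\Lambda$, then by \eqref{cover} each $y\in\Lambda\cap U$ has a preimage $z\in I\cap U$ under some iterate. This iterate is a local homeomorphism at $z$, so $z\in\Lambda$. Thus
\begin{equation}\label{dense}
\co^-(y)\cap\Lambda\cap U\ \text{ is dense in $\Lambda$ for every }y\in\Lambda\cap U.
\end{equation}

\begin{Proposition}\label{structure}
The set $\Lambda$ is transitive, and its basin contains the open dense set $\co^-(U)$. If $f$ has a homterval, then $\Lambda$ is a Cantor set. If not, then $\Lambda=\overline U$, and $\omega(x)=\Lambda$ on a residual subset of $[0,1]$.
\end{Proposition}

\begin{proof}
If an open interval $I$ meets $\Lambda$, then $\co^-(I)\cap\Lambda$ is open and dense in $\Lambda$, by \eqref{dense}. By Baire's theorem, the orbit of a generic point of $\Lambda$ is dense in the perfect set $\Lambda$. So $\Lambda$ is transitive.

Let $x\in\co^-(U)\setminus\co^-(c)$, and let $I$ be an open interval around a point of $\omega(x)$. The orbit of $x$ visits one of the finitely many components of $I\cap U$ twice. That component is not a homterval, so $I$ meets $\Lambda$. Hence $\omega(x)\subset\Lambda$. For $x\in\co^-(c)$ we have $\omega(x)\subset P\subset\Lambda$.

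If there are homtervals, they are dense and miss $\Lambda$, so $\Lambda$ is a Cantor set. If there are none, $\co^-(c)$ is dense and $\Lambda=\overline U$. In this case \eqref{cover} shows that $\co^-(I)$ is dense in $[0,1]$ whenever $I$ meets $\Lambda$, and Baire's theorem applies again.
\end{proof}

\begin{Proposition}\label{chaos}
The set $\Lambda$ is chaotic.
\end{Proposition}

\begin{proof}
Take a tight trapping interval $J=(a,b)\subset U$, and let
$$V=F(J\setminus\{c\})=(a,F(b))\cup(F(a),b).$$
Then $\co^+(V)\cap J=V$, and $c\in V$ because $(a,c)$ is not a homterval. By \eqref{cover}, $V=J$, that is, $F(a)<F(b)$. Lemma~\ref{overlap} gives a periodic point $p\in U$, say of period $q$. Like every periodic point in $U\subset\beta(\Lambda)$, it lies in $\Lambda$.

By Lemma~\ref{basic}(1), $f^q$ moves nearby points away from $p$. So the local inverse $g$ of $f^q$ at $p$ maps a closed interval $N\subset U$ around $p$ into itself, and $g^k(N)$ shrinks to $p$. Let $I$ be an open interval which meets $\Lambda$ and misses the orbit of $p$. Using \eqref{dense} twice, we find $z\ne p$ in the interior of $N$ whose orbit passes through $I$ and then reaches $p$. Let $h$ be the corresponding local inverse, with $h(p)=z$. For large $k$, the intervals $g^k(N)$ and $hg^k(N)$ are disjoint and lie in $N$, and an iterate of $f$ maps the second into $I$. A fixed point of $hg^k$ is then a periodic point whose orbit meets $I$. So periodic points are dense in $\Lambda$.

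The maps $g_0=hg^{2k}$ and $g_1=g^khg^k$ are inverse branches $N\to N$ of the same iterate $f^M$, and their images are a distance $d>0$ apart. Their compositions of length $j$ map $N$ onto $2^j$ disjoint intervals, each containing a fixed point of $f^{jM}$. These points lie in $\Lambda$ and are $(jM,d)$-separated. So the entropy of $f|_\Lambda$ is at least $(\log2)/M$.

The largest of these $2^j$ intervals has length tending to zero. Otherwise a nested sequence of them would contain a homterval whose orbit stays away from $c$, contrary to Proposition~\ref{wander}. Hence $\log Df^{jM}$ varies by $o(j)$ on each of them. The shortest has length at most $2^{-j}|N|$, so for large $j$ its periodic point has a positive Lyapunov exponent. The preimages of that point have the same exponent, and they are dense in $\Lambda$ by \eqref{dense}.
\end{proof}

\subsection{Proof of Theorems \ref{A}, \ref{B} and \ref{C}}

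\begin{proof}[Proof of Theorem~\ref{A}]
If there are arbitrarily short trapping intervals, take $\Lambda=P$ and apply Propositions~\ref{minimal} and~\ref{cherry}. If not, apply Propositions~\ref{structure} and~\ref{chaos}. In both cases $\Lambda$ is the $\omega$-limit set of an orbit which accumulates on $c$ from both sides, so $f(\Lambda)=\Lambda$.

It remains to see that the types exclude each other. A minimal set containing $c$ has no periodic orbit in its basin. So it is not chaotic, and it is not a Cherry attractor if periodic points accumulate on $c$. It is therefore enough to show that an infinite chain of renormalization intervals shrinks to $c$: then $\Lambda=P$ is minimal, and the periodic endpoints accumulate on $c$.

Let $J'\subsetneq J$ be renormalization intervals. An endpoint of $J'$ lies in $J$. Its periodic orbit avoids $J'$ and visits both halves of $J$, so the other endpoint lies in $J$ too. Thus both return times of $J'$ are at least the sum of those of $J$. Along an infinite chain both return times tend to infinity, so an interval ending at $c$ and common to the whole chain would be a homterval. By Corollary~\ref{cor}(1) there is none.
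\end{proof}

\begin{proof}[Proof of Theorems~\ref{B} and~\ref{C}]
Put $A=P$ in case (3b), and $A=\Lambda$ otherwise. Then $\omega(x)=A$ on a residual set; in case (3b) this follows from Proposition~\ref{wander} and Corollary~\ref{cor}(3). So the basin of a compact set is residual if the set contains $A$, and meager if it does not. This makes $A$ the only topological attractor. In case (3b), $A\subset\Lambda$ is a transitive Cantor set by Proposition~\ref{transitive}, and it is wild unless it equals $\Lambda$.

A wandering interval contains at most one preimage of a given point $x$, of a single order, so it misses $\alpha(x)$. Conversely, suppose that there is no wandering interval. Let $x\in A=\Lambda$, and let $I\subset(0,1)$ be an open interval. Then $\co^+(I)$ contains $c$, and hence a tight trapping interval $J$. As $\Lambda$ is the $\omega$-limit set of an orbit which enters $J$, the point $x$ lies in the closure of a piece. So $x$ is in $\co^+(I)$ or on a critical orbit, and in either case it has a preimage in $I$. Since there are finitely many preimages of each order, $\alpha(x)=[0,1]$.
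\end{proof}

\section{Appendix: Maps with Periodic Attractors}

Here $f$ is a $C^3$ non-flat contracting Lorenz map whose Schwarzian derivative $f'''/f'-\frac32(f''/f')^2$ is negative. A periodic attractor is \emph{essential} if it attracts a one-sided neighborhood of $c$. Clearly at most two are essential.

\begin{Proposition}[Singer \cite{Si}, St.~Pierre \cite{StP}]
Every periodic attractor other than $\{0\}$ and $\{1\}$ is essential. If there is an essential one, then the union of the basins of the periodic attractors contains an open dense set of full Lebesgue measure.
\end{Proposition}

The exception of $\{0\}$ and $\{1\}$ is not made in \cite{Br14}, but it is needed. For example, take $c=1/2$, $f(1-x)=1-f(x)$, and $f'(x)=k(x+\varepsilon)(c-x)$ on $[0,c)$, where $k$ is chosen so that $f(c_-)=c$. For small $\varepsilon>0$, the sets $\{0\}$, $\{c\}$ and $\{1\}$ are three periodic attractors.

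The proof uses two classical results, which were not needed above.
\begin{itemize}
\item The minimum principle \cite{MvS}: if $f^n$ is defined on $[x,z]$ and $x<y<z$, then $Df^n(y)>\min\{Df^n(x),Df^n(z)\}$. In particular, there are only countably many periodic points.
\item Ma\~n\'e's theorem \cite{Man}, in the form given in \cite[Theorem D]{BPP19}: $c\in\omega(x)$ for almost every $x$ which is neither eventually periodic nor in the basin of a periodic attractor.
\end{itemize}

\begin{proof}
Suppose that $\omega(x)$ is finite and that the orbit of $x$ reaches neither $c$ nor a periodic point. The orbit then eventually follows a cycle of one-sided neighborhoods of the points of $\omega(x)$, each attracted to $\omega(x)$. So $x$ is interior to the basin of a periodic attractor, which is essential if it contains $c$.

A periodic attractor which does not contain $c$ is the orbit of a point $p=f^q(p)$ with $Df^q(p)\le1$. Suppose $p\ne0,1$, and let $Z\ni p$ be the largest open interval on which $f^q$ is defined. By the minimum principle, $Df^q<1$ on one component of $Z\setminus\{p\}$. This component is attracted to $p$. Its other endpoint cannot be $0$ or $1$, which are fixed, so it lies in $\co^-(c)$. This proves the first assertion.

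For the second, we may suppose that a periodic attractor attracts $G=(a,c)$, with $a>0$. It suffices to show that
$$X=\{x\notin\co^-(c)\,;\,\omega(x)\text{ is infinite}\}$$
has measure zero. Orbits in $X$ avoid $G$, so by Ma\~n\'e's theorem almost all of them accumulate on $c$ from the right. Let $x_k=f^k(x)$ be such an orbit. We show that $x$ is not a density point of $X$.

Let $n\ge1$ be a time at which $x_n>c$ is closer to $c$ than all earlier $x_k>c$. Let $T=(z,x)$ be maximal such that $f^n$ is defined on $T$, and write $f^n(T)=(l,x_n)$. We claim that $l<a$. This is clear if $z=0$. Otherwise $f^j(z)=c$ for some $j<n$, and $f^{n-j}$ maps $(c,x_j]$ onto $(l,x_n]$. If $l\ge c$, this interval is mapped into itself and $\omega(x)$ is finite. If $a\le l<c$, a right neighborhood of $c$ is mapped into $G$, and the orbit of $x$ enters $G$. Both are impossible.

So $G$ pulls back to intervals $G_k\subset f^k(T)$, $0\le k\le n$. For $k<n$ they miss $G$, because $c\notin f^k(T)$ and $x_k\notin G$. Hence they are pairwise disjoint, and Lemma~\ref{dist}(3) gives
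$$\log\Big(1+\frac{|G_0|}{d}\Big)=\rho(G_0,T)\ge\log\frac{x_n-a}{x_n-c}-K,$$
where $d$ is the distance from $G_0$ to $x$. The right side tends to infinity along these times $n$. Thus, for arbitrarily small $d$, the interval $(x-2d,x-d)$ lies in $G_0$, which misses $X$.
\end{proof}

\end{document}
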